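\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PT}{\mathbb{PT}}
\newcommand{\CE}{\mathbb{CE}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rk}{rank}

\title{The Kerr Theorem for Arbitrary Null Foliations\\ in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

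\begin{document}
\maketitle

\begin{abstract}
We describe by twistor data every local holomorphic foliation of a smooth quadric $\Q^{2m+1}$ by totally null $m$-dimensional submanifolds. Taghavi-Chabert's Kerr theorem covers the foliations with linear leaves. The others come from $(m+2)$-dimensional submanifolds of twistor space foliated by horizontal curves, and we give the general solution near every point in terms of free holomorphic functions. We also show that a totally null $m$-plane distribution $N$ is totally geodetic as soon as $N^\perp$ is integrable. These results rest on a twistor correspondence for all $N$ with $[N,N]\subset N^\perp$. There are exactly five types of such distributions when $m\ge2$, and their twistor images have dimension at most $m+3$.
\end{abstract}

\section{Introduction}

Let $\Q^n$ be a smooth complex quadric of dimension $n=2m+1\ge3$, regarded as the conformal compactification of complex Euclidean space $\CE^n$. Its $m$-dimensional linear subspaces, or \emph{$\gamma$-planes}, form the \emph{twistor space} $\PT$, which carries a canonical distribution $\D$ of rank $m+1$. Vectors and curves tangent to $\D$ will be called \emph{horizontal}. Let $N$ be a holomorphic distribution of totally null $m$-planes on an open subset of $\Q^n$. Taghavi-Chabert \cite[Theorems 3.5, 3.6 and 3.8]{TC17} proved three local Kerr theorems:
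\begin{enumerate}\itemsep=0pt
\item[(I)] $N$ is totally geodetic exactly when it comes from an $(m+1)$-dimensional submanifold $\W\subset\PT$;
\item[(II)] $N$ and $N^\perp$ are both integrable exactly when, in addition, $\W$ is foliated by horizontal curves;
\item[(III)] $N^\perp$ is totally geodetic in $\CE^n$ exactly when $N$ comes from an $m$-dimensional submanifold of mini-twistor space.
\end{enumerate}
In all three, the leaves of $N$ are linear. In even dimensions this is automatic for a null foliation of maximal rank, but in odd dimensions it excludes most of them. We remove this restriction, and weaken the hypotheses of (II) and (III), as follows:
\begin{itemize}\itemsep=0pt
\item the distributions satisfying only $[N,N]\subset N^\perp$ come, away from a proper analytic subset, from submanifolds of $\PT$ of dimension $m+1$, $m+2$ or $m+3$. They fall into five types, two of which make up (I) and (II) -- Theorem~\ref{thm-main};
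\item in (II) it suffices that $N^\perp$ be integrable, and the same hypothesis suffices in (III) if $N$ is defined on all of $\CE^n$ -- Theorems~\ref{thm-co} and~\ref{thm-entire};
\item an integrable $N$ comes from an $(m+2)$-dimensional submanifold of $\PT$ foliated by horizontal curves, wherever the second fundamental form of its leaves is non-zero -- Theorem~\ref{thm-int};
\item every integrable $N$, near every point and with no genericity assumption, is given by one explicit formula in free holomorphic functions, after a modification of its leaf space -- Theorem~\ref{thm-all}.
\end{itemize}
All five types occur for each $m\ge2$. The modification in the last statement cannot be avoided, and the first assertion in the second statement fails in curved spaces and for null distributions of intermediate rank. The generic null foliation turns out to depend on $m$ functions of $m+2$ variables, whereas those in (I) depend on functions of only $m+1$ variables. For \emph{non-integrable} $N$, the twistor data are in general subject to a first-order condition, as in (II). We reduce these data to a free function only for the generic type in dimension five.

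The closest earlier work is \cite{TC17}, whose setting and terminology we adopt. There are three further sources.
\begin{enumerate}\itemsep=0pt
\item[1)] The Kerr theorem was put in twistor form by Penrose \cite{Pen} and extended to all even dimensions by Hughston and Mason \cite{HM}. For $n=3$, statement (II) appears in \cite[Section~2]{BP}, and a real version in \cite{BE}.
\item[2)] The tensors $h$ and $k$ below are components of the intrinsic torsion studied in \cite{TC13}. The quadratic identity relating them is a null counterpart of the Gauss equation and of O'Neill's formula \cite{ON}.
\item[3)] Individual totally null submanifolds were studied by Lense and Pinl, see \cite{Pinl}. The developability of a single leaf follows from the classical argument for flat hypersurfaces, as in \cite{HN}, and we claim no novelty for it. Horizontal curves in $\PT$ go back to Calabi's work on minimal spheres \cite{Cal}.
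\end{enumerate}

Section~\ref{sec-tw} computes the differential of the map to $\PT$ defined by $N$. The main results are in Section~\ref{sec-fol}, where each theorem is motivated geometrically before it is proved. Section~\ref{sec-ex} contains examples, and Section~\ref{sec-curved} treats curved spaces and other ranks. Coordinate formulae are collected in Appendix~\ref{app}.

\section{Twistor geometry}\label{sec-tw}

All manifolds, maps and distributions are holomorphic, and $n=2m+1$ unless stated otherwise.

\subsection{Twistor space and correspondence space}

Let $\V$ be a complex vector space of dimension $2m+3$ with a non-degenerate symmetric form $\langle\cdot,\cdot\rangle$. A point $x\in\Q^n$ is a null line in $\V$. A point $Z\in\PT$ is a totally null subspace of dimension $m+1$, and its $\gamma$-plane is $\mathbb{P}Z$. We have
\[
\T_Z\PT=\{A\in\Hom(Z,\V/Z):\ \langle A\,\cdot,\cdot\rangle\text{ is skew on }Z\},\qquad
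\D_Z=\Hom(Z,Z^\perp/Z).
\]
Since $Z^\perp/Z$ is a line, a horizontal vector is a linear form on $Z$, up to a choice of scale. If it is non-zero, its kernel defines an $(m-1)$-plane in $\mathbb{P}Z$.

The correspondence space is $\F=\{(x,Z):x\subset Z\}$, with projections $\nu:\F\to\Q^n$ and $\mu:\F\to\PT$. We write $\hat x=\mu(\nu^{-1}(x))$, and $\F_\W=\mu^{-1}(\W)$ for a submanifold $\W\subset\PT$. The fibres of $\mu$ are copies of $\mathbb{CP}^m$.

\subsection{The twistor map}

An \emph{almost null structure} on an open set $\U\subset\Q^n$ is a totally null distribution $N$ of rank $m$. Each $N_x$ is tangent to a unique $\gamma$-plane through $x$. So $N$ is equivalent to a map
\[
f:\U\to\PT,\qquad x\subset f(x),
\]
which we call its \emph{twistor map}. The graph of $f$ is a section of $\nu$, which we call the \emph{graph of $N$}.

Choose null vectors $X_0,Y\in\V$ with $\langle X_0,Y\rangle=1$. Identify $(\CE^n,g)$ with their orthogonal complement, and embed it in the null cone by
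\[
X(p)=X_0+p-\tfrac12g(p,p)\,Y .
\]
Every point of $\Q^n$ lies in such a chart. Let $\nabla$ be the flat connection of $g$. The map $\dd X$ is isometric, and $Z=f(p)$ satisfies
\[
Z=\C X\oplus\dd X(N),\qquad Z^\perp=\C X\oplus\dd X(N^\perp).
\]

\begin{Lemma}\label{lem-df}
For a tangent vector $v$ and a section $\xi$ of $N$ we have, modulo $Z$,
\begin{equation}\label{eq-df}
\dd f(v)\,X\equiv\dd X(v),\qquad
\dd f(v)\,\dd X(\xi)\equiv\dd X(\nabla_v\xi)-g(v,\xi)\,Y .
\end{equation}
In particular, $\dd f(v)$ annihilates $x$ if and only if $v\in N$, and $\dd f^{-1}(\D)\subset N^\perp$.
\end{Lemma}

\begin{proof}
The functions $X$ and $\dd X(\xi)$ take values in the moving subspace $f$. The action of $\dd f(v)$ on them is therefore their derivative along $v$, taken modulo $Z$. This gives \eqref{eq-df}, and the last assertions follow from the first formula.
\end{proof}

\section{Null foliations}\label{sec-fol}

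\begin{Definition}
An almost null structure $N$ is \emph{integrable}, or a \emph{null structure}, if $[N,N]\subset N$, and \emph{totally geodetic} if $\nabla_NN\subset N$. It is \emph{co-integrable}, or \emph{totally co-geodetic}, if $N^\perp$ has the corresponding property. It is \emph{weakly integrable} if $[N,N]\subset N^\perp$.
\end{Definition}

The first four notions are those of \cite{TC17}, and each of them implies the fifth.

\subsection{A quadratic identity}

Let $\n$ be a local section of $N^\perp$ with $g(\n,\n)=1$. For sections $\xi,\eta$ of $N$ put
\[
h(\xi,\eta)=g(\nabla_\xi\eta,\n),\qquad k(\xi,\eta)=g(\nabla_\n\xi,\eta),\qquad
\omega(\xi,\eta)=h(\xi,\eta)-h(\eta,\xi).
\]
These are bilinear forms on $N$, and $k$ is skew. The next lemma holds on any complex Riemannian manifold of dimension $2m+1$, with Levi-Civita connection $\nabla$ and curvature $R$.

\begin{Lemma}\label{lem-gauss}
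$N$ is weakly integrable if and only if $\nabla_NN\subset N^\perp$. In that case $N$ is totally geodetic if and only if $h=0$, integrable if and only if $\omega=0$, and co-integrable if and only if $h+k=0$. Moreover, for all $\xi,\eta,\zeta,\chi\in N$,
\begin{equation}\label{eq-gauss}
h(\xi,\zeta)h(\eta,\chi)-h(\eta,\zeta)h(\xi,\chi)-\omega(\xi,\eta)k(\zeta,\chi)=g(R(\xi,\eta)\zeta,\chi).
\end{equation}
\end{Lemma}

\begin{proof}
The tensor $g(\nabla_\xi\eta,\zeta)$ on $N$ is skew in its last two arguments. Weak integrability says that it is symmetric in the first two, which happens only if it vanishes. Assume that it does. Then, modulo $N$,
\[
\nabla_\xi\eta\equiv h(\xi,\eta)\,\n,\qquad[\xi,\eta]\equiv\omega(\xi,\eta)\,\n .
\]
Also $g([\n,\xi],\eta)=k(\xi,\eta)+h(\xi,\eta)$. The three criteria follow. Finally,
\[
g(\nabla_\xi\nabla_\eta\zeta,\chi)=-g(\nabla_\eta\zeta,\nabla_\xi\chi)=-h(\eta,\zeta)h(\xi,\chi),\qquad
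g(\nabla_{[\xi,\eta]}\zeta,\chi)=\omega(\xi,\eta)k(\zeta,\chi),
\]
and \eqref{eq-gauss} follows from the definition of $R$.
\end{proof}

For weakly integrable $N$, a different choice of $\n$ changes $h$ and $k$ at most by a sign. We now return to $\Q^n$, where $R=0$ in each chart. The \emph{type} of a weakly integrable $N$ at a point is the pair $(r,e)$ defined by
\[
\rk\dd f=m+1+r,\qquad e=\dim(\operatorname{im}\dd f\cap\D).
\]

\begin{Lemma}\label{lem-types}
$N$ is weakly integrable if and only if $\dd f(N)\subset\D$. In that case the following hold at every point.
\begin{enumerate}\itemsep=0pt
\item[$1.$] $\ker\dd f=\{\xi\in N:h(\xi,\cdot)=0\}$, so that $r=\rk h$.
\item[$2.$] If $k=0$, then $\dd f^{-1}(\D)=N^\perp$ and $e=r+1$. If $k\ne0$, then $\dd f^{-1}(\D)=N$ and $e=r$.
\item[$3.$] $r\le2$, with equality if and only if both $\omega$ and $k$ are non-zero.
\end{enumerate}
\end{Lemma}

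\begin{proof}
By Lemma~\ref{lem-df}, $\dd f(v)$ is horizontal if and only if $v\in N^\perp$ and $\nabla_vN\subset N^\perp$. Taking $v\in N$ gives the first assertion, by Lemma~\ref{lem-gauss}. Taking $v=\n$ gives the description of $\dd f^{-1}(\D)$ in part 2.

Next, $\ker\dd f\subset N$ by Lemma~\ref{lem-df}. For $\xi\in N$, the map $\dd f(\xi)$ kills $X$ and sends $\dd X(\eta)$ to $h(\xi,\eta)\dd X(\n)$. This proves part 1. The values of $e$ follow, as $\ker\dd f$ has dimension $m-r$.

Equation \eqref{eq-gauss} says that $\wedge^2h=\omega\otimes k$ as bilinear forms on $\wedge^2N$. The left side has rank $\binom r2$ and the right side has rank at most one. This proves part 3.
\end{proof}

\subsection{Weakly integrable almost null structures}

If $N$ is totally geodetic, all nearby points of the $\gamma$-plane $\mathbb{P}f(x)$ have the same twistor. In general only a subset of codimension $r$ in this plane does, and the image $\W$ of $f$ has $r$ additional dimensions. To recover $N$ we must know which subset this is. Lemma~\ref{lem-df} suggests the answer: $x$ lies in the kernel of every vector in $\dd f(N)$. When $k\neq0$ these vectors fill $\T\W\cap\D$, so $\W$ alone determines the subset. When $k=0$, the subset will turn out to be arbitrary.

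Let $\W\subset\PT$ be a submanifold of dimension $m+1+r$ on which $E=\T\W\cap\D$ has constant rank $e$. Its \emph{focal locus} is
\[
\F_\W^\circ=\{(x,Z)\in\F_\W:\ \text{every element of $E_Z$ annihilates }x\}.
\]
If $e=r\le m$, this is a $\mathbb{CP}^{m-r}$-bundle over $\W$, so it has dimension $n$.

\begin{Definition}
A \emph{twistor datum of type $(r,e)$} consists of such a $\W$ and an $n$-dimensional submanifold $\mathcal S\subset\F_\W$ on which $\nu$ is biholomorphic onto an open set, such that either
\begin{enumerate}\itemsep=0pt
\item[(a)] $e=r$ and $\mathcal S$ is an open subset of $\F^\circ_\W$, or
\item[(b)] $e=r+1$ and $\mu:\mathcal S\to\W$ is a submersion.
\end{enumerate}
\end{Definition}

In case (b), $\mathcal S$ has codimension $r$ in $\F_\W$ and is subject to open conditions only. When $r=0$, it is open in $\F_\W$ in both cases, and the condition on $\nu$ amounts locally to the transversality of $\W$ and $\hat x$.

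\begin{Theorem}\label{thm-main}
For every twistor datum $(\W,\mathcal S)$ of type $(r,e)$, the submanifold $\mathcal S$ is the graph of a weakly integrable almost null structure of type $(r,e)$. Conversely, a weakly integrable almost null structure on a connected open set $\U\subset\Q^{2m+1}$ has constant type outside a proper analytic subset. Near each point outside that subset, it arises from a unique germ of twistor datum. The only possible types are the following.
\begin{center}
\begin{tabular}{c|c|l|l}
$(r,e)$&$\dim\W$&$\mathcal S$ is open in&$N$ is\\\hline
$(0,0)$&$m+1$&$\F_\W$&totally geodetic, not co-integrable\\
$(0,1)$&$m+1$&$\F_\W$&totally geodetic and co-integrable\\
$(1,1)$&$m+2$&$\F^\circ_\W$&integrable, not totally geodetic\\
$(1,2)$&$m+2$&a hypersurface of $\F_\W$&not totally geodetic, integrable or not\\
$(2,2)$&$m+3$&$\F^\circ_\W$&such that $N+[N,N]=N^\perp$
\end{tabular}
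\end{center}
\end{Theorem}

\begin{proof}
Given a datum, put $f=\mu\circ(\nu|_{\mathcal S})^{-1}$. Then $x\subset f(x)$, so $f$ is the twistor map of an almost null structure $N$. In both cases $f$ is a submersion to $\W$, with fibres of dimension $m-r$. Hence
\[
\dd f^{-1}(\D)=\dd f^{-1}(E)\quad\text{has rank }m-r+e .
\]
In case (a) this rank is $m$. Since $E_{f(x)}$ annihilates $x$, Lemma~\ref{lem-df} shows that $\dd f^{-1}(\D)$ lies in $N$, so it equals $N$. In case (b) the rank is $m+1$, and the same lemma gives $\dd f^{-1}(\D)=N^\perp$. In either case $\dd f(N)\subset\D$. Thus $N$ is weakly integrable, and its type is $(r,e)$ by construction.

Conversely, let $N$ be weakly integrable. Remove from $\U$ the points where $\rk\dd f$ is not maximal and, unless $k\equiv0$, the zeros of $k$. These form a proper analytic subset, and by Lemma~\ref{lem-types} the type is constant on its complement. Near a point of the complement, $f$ is a submersion onto a submanifold $\W$ of dimension $m+1+r$, and $\T\W\cap\D$ has rank $e$. Let $\mathcal S$ be the graph of $N$.

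If $k\equiv0$, we are in case (b). Otherwise $e=r$ and $E_{f(x)}=\dd f(N_x)$, which annihilates $x$ by Lemma~\ref{lem-df}. Then $\mathcal S\subset\F^\circ_\W$, and both have dimension $n$, so we are in case (a). The germ of the datum is unique, because $\mathcal S$ must be the graph of $f$ and $\W$ its image.

By Lemma~\ref{lem-types}, $r\le2$ and $e\in\{r,r+1\}$. If $r=2$, then $k\ne0$ and $\omega\ne0$, so $e=2$ and $N+[N,N]=N^\perp$. If $r=e=1$, then $k\neq0$, which forces $\omega=0$. The other entries follow from Lemma~\ref{lem-gauss}.
\end{proof}

\subsection{Co-integrable structures}

If $N^\perp$ is integrable, then $h=-k$ is skew, so the only possible failure of $N$ to be totally geodetic is a twist of $N$ inside the leaves of $N^\perp$. As in a Riemannian submersion, such a twist creates curvature, and so it cannot occur on the quadric.

\begin{Theorem}\label{thm-co}
For an almost null structure $N$ on an open subset of $\Q^{2m+1}$, the following are equivalent:
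\begin{enumerate}\itemsep=0pt
\item[$1.$] $N^\perp$ is integrable;
\item[$2.$] $N$ is totally geodetic and $N^\perp$ is integrable;
\item[$3.$] near every point $x$, the graph of $N$ is open in $\F_\W$ for an $(m+1)$-dimensional submanifold $\W\subset\PT$ that is transverse to $\hat x$ and foliated by horizontal curves.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $N^\perp$ is integrable, then $N$ is weakly integrable, $h=-k$ is skew, and $\omega=2h$. Setting $(\zeta,\chi)=(\xi,\eta)$ in \eqref{eq-gauss} gives
\begin{equation}\label{eq-three}
3\,h(\xi,\eta)^2=g(R(\xi,\eta)\xi,\eta).
\end{equation}
As $R=0$, we get $h=k=0$. Thus 1 implies 2, and $N$ has type $(0,1)$ at every point. Theorem~\ref{thm-main} now gives 3, the curves being the integral curves of $E$.

Assume 3, and let $L\subset\T\W\cap\D$ be tangent to the curves. Then $f$ is a submersion to $\W$, so $\dd f^{-1}(L)$ is an integrable distribution of rank $m+1$. By Lemma~\ref{lem-df} it is $N^\perp$.
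\end{proof}

In this situation $E_Z$ determines an $(m-1)$-plane in $\mathbb{P}Z$, along which neighbouring leaves of $N$ meet. If $N$ is regular on all of $\CE^n$, this plane has to lie at infinity. This leads to the hypothesis of (III).

\begin{Theorem}\label{thm-entire}
A co-integrable almost null structure defined on all of $\CE^{2m+1}$ is totally co-geodetic.
\end{Theorem}

\begin{proof}
We know that $h=k=0$. Fix $p$, and put $Z=f(p)$ and $A=p+N_p$. Near $p$, the affine space $A$ is a leaf of $N$ and $f$ is constant on it. By the identity theorem, $f\equiv Z$ on all of $A$.

For $q\in A$, the line $\dd f_q(N_q^\perp)\subset\D_Z$ depends holomorphically on $q$. For $q$ near $p$ it is the line $E_Z$ of Theorem~\ref{thm-main}, so it is independent of $q\in A$. By Lemma~\ref{lem-df} it does not annihilate $X(q)$.

Let $\xi$ be a section of $N$ near $p$. Since $\xi_p$ is null, $X(p+t\xi_p)=X(p)+t\,\dd X(\xi_p)$. By \eqref{eq-df},
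\[
\dd f_p(\n)\,X(p+t\xi_p)\equiv\big(1+t\,g(\nabla_\n\xi,\n)\big)\,\dd X(\n)\pmod Z .
\]
This is non-zero for every $t\in\C$, so $g(\nabla_\n\xi,\n)=0$. Together with $h=k=0$, this shows that $N$ is parallel along $N^\perp$. Hence so is $N^\perp$.
\end{proof}

\subsection{Null structures with curved leaves}

For a null structure, $h$ is the second fundamental form of the leaves. It is symmetric, so it has rank at most one by Lemma~\ref{lem-types}. The $\gamma$-planes tangent to a curved leaf therefore form a horizontal curve $Z(t)$ in $\PT$. The leaf is the envelope of these planes: it is swept out by the $(m-1)$-planes $\mathbb{P}\ker\dot Z(t)$. The following theorem treats the null structures of types $(1,1)$ and $(1,2)$ together, and makes no assumption on $e$.

\begin{Theorem}\label{thm-int}
Let $\W\subset\PT$ be a submanifold of dimension $m+2$, let $L\subset\T\W\cap\D$ be a line bundle, and put
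\[
\mathcal S_L=\{(x,Z)\in\F_\W:\ L_Z\text{ annihilates }x\}.
\]
Near each point where $\nu|_{\mathcal S_L}$ is a local biholomorphism, $\mathcal S_L$ is the graph of a null structure with $h\ne0$. Its leaves are open subsets of the scrolls $\bigcup_t\mathbb{P}\ker\dot Z(t)$, where $Z(t)$ runs through the integral curves of $L$. Conversely, near every point where $h\neq0$, any null structure on an open subset of $\Q^{2m+1}$ arises in this way from a unique germ $(\W,L)$.
\end{Theorem}

\begin{proof}
The manifold $\mathcal S_L$ is a $\mathbb{CP}^{m-1}$-bundle over $\W$, of dimension $n$. So $f=\mu\circ(\nu|_{\mathcal S_L})^{-1}$ is a submersion to $\W$, and $\dd f^{-1}(L)$ is an integrable distribution of rank $m$. It lies in $N$ by Lemma~\ref{lem-df}, hence it equals $N$. Its leaves are the preimages of the integral curves of $L$, as stated. Since $r=1$, we have $h\ne0$.

Conversely, let $N$ be integrable, with $h\neq0$ at a point. By Lemma~\ref{lem-types}, $r=1$ nearby. Thus $f$ is locally a submersion with connected fibres onto an $(m+2)$-dimensional submanifold $\W$. The distribution $N$ is integrable and contains $\ker\dd f$. It therefore projects to a line bundle $L=\dd f(N)$ on $\W$, and $L\subset\D$. By Lemma~\ref{lem-df} the graph of $N$ lies in $\mathcal S_L$, and it is open there by dimension. Both $\W$ and $L$ are determined by $f$.
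\end{proof}

\subsection{The general solution near an arbitrary point}

It remains to treat the points where $h$ vanishes without vanishing identically. The idea is to record the ruling $(m-1)$-plane as part of the data, and to let $\dot Z$ be any multiple of the corresponding linear form, possibly zero.

We use the coordinates $(z,w,u)$ on $\CE^n$ and $(\pi,M)$ on $\PT$ from Appendix~\ref{app-chart}, and write $a=(1,z)\in\C^{m+1}$. A \emph{scroll datum} consists of functions of $t\in\C$ and of parameters $b$, namely vectors $\pi$ and $\lambda\neq0$ in $\C^{m+1}$, a square matrix $M$ and a scalar $\phi$, such that
\begin{equation}\label{eq-scroll}
\dot\pi=\phi\lambda,\qquad\dot M=-\pi\dot\pi^\top,\qquad M+M^\top=-\pi\pi^\top .
\end{equation}
Dots denote derivatives in $t$. These data are free: $\lambda$, $\phi$, and the values of $\pi$ and $M-M^\top$ at $t=0$ can be prescribed, and the rest follows by quadratures. Consider the equations
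\begin{equation}\label{eq-leaf}
u=\pi\cdot a,\qquad w_i=(Ma)_i\quad(1\le i\le m),\qquad\lambda\cdot a=0 .
\end{equation}
Near a solution with $\dot\lambda\cdot a\ne0$, the last equation determines $t=t(z,b)$. The others then define, for each $b$, a graph $\Lambda_b$ over $z$.

Different rulings of a smooth leaf cannot cross, and this prevents their directions from varying too fast. The argument is familiar for real developable surfaces. We need a version with parameters.

\begin{Lemma}\label{lem-ruling}
Let $\Delta\subset\C^m$ be a ball centred at $0$, and let $B'$ be a complex manifold. Let $\psi(z,b)$ be holomorphic on $\Delta\times B'$. Suppose that $H=\Hess_z\psi$ has rank at most one, and that $H(\cdot,b^*)\not\equiv0$. Then near $(0,b^*)$ there is a holomorphic field of hyperplanes $K(z,b)\subset\ker H(z,b)$ that is constant along each affine hyperplane $z+K(z,b)$.
\end{Lemma}

\begin{proof}
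We may take $\Delta$ to be the unit ball. Fix $b$, and put $K=\ker H$ wherever $H\ne0$. Near such a point, $G=\nabla_z\psi$ is a submersion onto a curve. The tangent line of this curve is $\operatorname{im}H$, which by symmetry is the annihilator of $K$. Hence $K$ is constant along the local fibres of $G$, and these are pieces of affine hyperplanes. By the identity theorem, $G$ is constant on the convex set $(z+K(z))\cap\Delta$.

For hyperplanes $K$ and $K'$, let $\delta(K,K')$ be the norm of the restriction to $K$ of a unit covector annihilating $K'$. This is the chordal metric on the dual projective space. Let $|z|,|z'|<\frac12$, with $H\ne0$ at both points. If $\delta=\delta(K(z),K(z'))>0$, then $z+K(z)$ meets $z'+K(z')$ within distance $|z-z'|/\delta$ of $z$. If $G(z)\ne G(z')$, they cannot meet in $\Delta$. Therefore
\begin{equation}\label{eq-lip}
\delta(K(z),K(z'))\le2|z-z'| .
\end{equation}
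Since $G$ is non-constant near $z'$, continuity removes the assumption $G(z)\ne G(z')$. The estimate is uniform in $b$.

Choose $z'$ with $|z'|<\frac1{16}$ and $H(z',b^*)\ne0$. For $b$ near $b^*$ we have $\delta(K(z',b),K(z',b^*))<\frac14$. By \eqref{eq-lip}, $K(z,b)$ then lies within distance $\frac12$ of $K(z',b^*)$ whenever $|z|<\frac1{16}$ and $H(z,b)\ne0$. So $K$ takes values in a bounded subset of an affine chart. By Riemann's extension theorem, it extends holomorphically across $\{H=0\}$. The two required properties persist by analytic continuation.
\end{proof}

A \emph{modification} of a manifold $B$ will mean a proper surjective map $\sigma:\tilde B\to B$ from a manifold, biholomorphic over the complement of a nowhere dense analytic subset. We use Hironaka's principalisation theorem in its analytic form \cite{BM}: given a non-zero coherent ideal near a point of a manifold, some neighbourhood of the point has a modification on which the ideal is locally generated by a monomial in suitable coordinates.

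\begin{Theorem}\label{thm-all}
\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$1.$] For every scroll datum, the submanifolds $\Lambda_b$ are totally null. If $b\in\C^{m+1}$ and the Jacobian of $(\pi\cdot a,(Ma)_1,\dots,(Ma)_m)$ with respect to $b$ is non-zero, they are locally the leaves of a null structure.
\item[$2.$] Let $N$ be any null structure near any point $x_0\in\Q^{2m+1}$. Choose the coordinates so that $x_0=0$ and $N_{x_0}$ is spanned by the $\partial/\partial z_i$. Then $N$ has a local leaf space $B$, with $0\in B$ the leaf through $x_0$, and a modification $\sigma:\tilde B\to B$ with the following property. Each $b^*\in\sigma^{-1}(0)$ has a neighbourhood carrying a scroll datum for which $\Lambda_b$ is the leaf $\sigma(b)$, over a fixed neighbourhood of $z=0$.
\end{enumerate}
One can take $\sigma$ to be the identity if $N$ is totally geodetic, or if the leaf through $x_0$ is not.
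\end{Theorem}

Since $\sigma$ is proper, finitely many scroll data account for all the leaves near $x_0$.

\begin{proof}
1. On solutions of \eqref{eq-leaf} we have $\dot\pi\cdot a=0$, and hence $\dot Ma=0$. So the dependence on $t$ does not contribute to the first derivatives of $u$ and $w$. In particular $\dd u=\sum_j\pi_j\dd z_j$ and $\dd w_i=\sum_jM_{ij}\dd z_j$ on $\Lambda_b$. Its tangent space is thus spanned by the vectors $\xi_j$ of \eqref{eq-frame}, and is totally null. The Jacobian condition says that $(z,b)$ are local coordinates on $\CE^n$.

2. The leaves near $x_0$ are graphs $w=w(z,b)$, $u=u(z,b)$ over a ball $\Delta$, with $b$ in a neighbourhood $B$ of $0\in\C^{m+1}$. By \eqref{eq-inc} and \eqref{eq-frame}, the twistor map satisfies
\begin{equation}\label{eq-legendre}
\pi_j=\partial u/\partial z_j,\qquad\pi_0=u-z\cdot\nabla_zu .
\end{equation}
By \eqref{eq-conn}, $h=\Hess_zu$. This matrix has rank at most one by Lemma~\ref{lem-types}.

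We first construct a field of hyperplanes $K\subset\ker h$ with the properties in Lemma~\ref{lem-ruling}. If $h\equiv0$, take $K$ constant and $\sigma$ the identity. Otherwise let $\mathcal J$ be the ideal sheaf on $B$ generated by all the Taylor coefficients at $z=0$ of the entries of $\Hess_zu$. It is non-zero. It is also coherent, because increasing chains of coherent ideals are locally stationary \cite{GR}. Shrink $B$, and let $\sigma$ principalise $\mathcal J$. If the leaf through $x_0$ is not totally geodetic, then $\mathcal J$ is the unit ideal near $0$, and we take $\sigma$ to be the identity.

Near $b^*$, let the monomial $\varrho(b)$ generate the pull-back of $\mathcal J$, and put
\[
\psi(z,b)=\frac{u(z,\sigma(b))-u(0,\sigma(b))-z\cdot\nabla_zu(0,\sigma(b))}{\varrho(b)} .
\]
Each Taylor coefficient in $z$ of the numerator is divisible by $\varrho$, so $\psi$ is holomorphic. The Taylor coefficients of $\Hess_z\psi$ generate the unit ideal, so $\Hess_z\psi(\cdot,b^*)\not\equiv0$. Since $h=\varrho\Hess_z\psi$, Lemma~\ref{lem-ruling} applies and provides $K$.

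Write $K=\ker\kappa$ with $\kappa(z,b)$ a nowhere zero holomorphic covector, and choose $v\in\C^m$ outside $K(0,b^*)$. Define $\lambda(t,b)$ by
\[
\lambda\cdot a=\kappa(tv,b)\cdot(z-tv).
\]
Then $\dot\lambda\cdot a\ne0$ at $(t,z,b)=(0,0,b^*)$. Let $(\pi,M)(t,b)$ be the value of $f$ at the point of the leaf $\sigma(b)$ above $z=tv$. This point moves tangentially to $N$ as $t$ varies, so the curve $(\pi,M)$ is horizontal. That is, $\dot M=-\pi\dot\pi^\top$.

By \eqref{eq-legendre}, $\dot\pi\cdot a=h(v,z-tv)$, with $h$ evaluated above $tv$. This affine function of $z$ vanishes on the hyperplane $\lambda\cdot a=0$, because $K\subset\ker h$. Hence $\dot\pi=\phi\lambda$, and $\phi$ is holomorphic since $\lambda\ne0$. We have obtained a scroll datum.

Finally, the hyperplane $\lambda(t,b)\cdot a=0$ is everywhere tangent to $K\subset\ker h$. By Lemma~\ref{lem-types}, $f$ is constant on the part of the leaf above it, with value $(\pi,M)(t,b)$. The points of that part are incident with this twistor, so they satisfy \eqref{eq-leaf}. As $t$ varies, these hyperplanes fill a neighbourhood of $z=0$. Thus the leaf is $\Lambda_b$.
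\end{proof}

\begin{Remark}
The totally geodetic case is $\phi=0$. For a generic datum the quadratures can be eliminated, see Appendix~\ref{app-free}. The same horizontal curves, with $b\in\C^m$ and without the equation $\lambda\cdot a=0$, give the leaves of $N^\perp$ in Theorem~\ref{thm-co}.
\end{Remark}

\section{Examples}\label{sec-ex}

\subsection{Structures with constant $h$ and $k$}

The identity \eqref{eq-gauss} is the only pointwise constraint on $h$ and $k$.

\begin{Proposition}\label{prop-exist}
Let $(h_{ij})$ and $(k_{ij})$ be constant $m\times m$ matrices, with $k$ skew, that satisfy \eqref{eq-gauss} with $R=0$. Then they are the tensors $h$ and $k$ of a weakly integrable almost null structure on all of $\CE^{2m+1}$. In particular, all five types occur for every $m\ge2$.
\end{Proposition}

\begin{proof}
Put $\pi_j=\sum_ih_{ij}z_i$ and $\beta_{ij}=k_{ij}\sum_l\pi_l\,\dd z_l-\pi_i\,\dd\pi_j$. Then
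\[
\dd\beta_{ij}(\partial_{z_p},\partial_{z_q})=k_{ij}(h_{pq}-h_{qp})-(h_{pi}h_{qj}-h_{qi}h_{pj})=0 .
\]
So $\beta_{ij}=\dd P_{ij}$ for quadratic forms $P_{ij}(z)$, and $P_{ij}+P_{ji}=-\pi_i\pi_j$. Let $M_{ij}=P_{ij}-k_{ij}u$, and define $N$ by \eqref{eq-frame}. We have
\[
\dd M_{ij}+\pi_i\,\dd\pi_j=-k_{ij}\Big(\dd u-\sum_l\pi_l\,\dd z_l\Big).
\]
This form vanishes on $N$ and takes the value $k_{ji}$ on $\n$. By \eqref{eq-conn}, $N$ is weakly integrable and has the required $h$ and $k$.

Let $I_{ij}$ denote the matrix units and put $\epsilon=I_{12}-I_{21}$. The pairs
\[
(h,k)=(0,\epsilon),\quad(0,0),\quad(I_{11},\epsilon),\quad(I_{11},0),\quad(\epsilon,\tfrac12\epsilon)
\]
satisfy \eqref{eq-gauss} and give the five types in the order of Theorem~\ref{thm-main}. The fourth is integrable, while $(I_{21},0)$ gives a non-integrable structure of the same type.
\end{proof}

\subsection{Hypersurfaces of twistor space in dimension five}

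When $m=2$, twistor space has dimension six, and type $(2,2)$ concerns hypersurfaces $\W=\{F=0\}$. Since $\D$ is bracket generating, $\T\W\cap\D$ has rank two on a dense open subset of any hypersurface. So $F$ is subject to no differential equation, just as in Kerr's original theorem.

Explicitly, let $Y_0,Y_1,Y_2$ be the horizontal vector fields with $Y_\alpha\pi_\beta=\delta_{\alpha\beta}$. By \eqref{eq-D}, a point lies on the focal locus when $a$ is proportional to $(Y_0F,Y_1F,Y_2F)$. Theorem~\ref{thm-main} therefore shows that the structures of type $(2,2)$ on $\Q^5$ are obtained locally by solving the incidence relations \eqref{eq-inc} together with
\[
F=0,\qquad Y_1F=z_1\,Y_0F,\qquad Y_2F=z_2\,Y_0F
\]
for $(\pi,M)$, wherever the Jacobian of these six equations is non-zero. For instance, $F=2M_{12}+\pi_1\pi_2+\pi_0$ gives $\pi=(u,-z_2,z_1)$. This is the example $(\epsilon,\frac12\epsilon)$ above.

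\subsection{A foliation that requires a modification}

Let $m\ge2$ and $b=(b_0,\mathbf b)\in\C\times\C^m$. The submanifolds
\[
u=b_0+\tfrac12(\mathbf b\cdot z)^2,\qquad w=\mathbf b-\tfrac16(\mathbf b\cdot z)^3\,\mathbf b
\]
satisfy $2\,\dd z\cdot\dd w+\dd u^2=0$ and foliate a neighbourhood of the origin. For any scroll datum, $\nabla_zu$ is constant on the hyperplanes $\lambda\cdot a=0$. When $\mathbf b\ne0$, these must therefore be level sets of $\mathbf b\cdot z$. Their directions have no limit as $\mathbf b\to0$. So $\sigma$ cannot be the identity in Theorem~\ref{thm-all}.

\section{Curved spaces and other ranks}\label{sec-curved}

The Riemann and Weyl tensors agree on a totally null subspace, since their difference consists of terms with a factor of $g$. This identifies the curvature hypothesis needed for the first equivalence of Theorem~\ref{thm-co}.

\begin{Proposition}
A co-integrable almost null structure $N$ on a complex Riemannian manifold of dimension $2m+1$ is integrable if and only if the Weyl tensor vanishes on $N$. It is then totally geodetic.
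\end{Proposition}

\begin{proof}
Here $h$ is skew, so $N$ is integrable exactly when $h=0$. If $h=0$, the curvature vanishes on $N$ by \eqref{eq-gauss}. The converse follows from \eqref{eq-three}.
\end{proof}

The hypothesis is not automatic. For the metric $2\,\dd z\cdot\dd w+(\dd u+z_1\dd z_2)^2$ on $\C^5$, the null distribution spanned by $\partial_{z_1}$ and $\partial_{z_2}-z_1\partial_u$ is not integrable, although its orthogonal complement $\ker\dd w_1\cap\ker\dd w_2$ is.

On the quadric itself, the implication holds in exactly the following range. Here $n$ may have either parity.

\begin{Proposition}
Let $1\le p\le n/2$. The integrability of $N^\perp$ implies that of $N$, for all totally null distributions $N$ of rank $p$ on open subsets of $\Q^n$, if and only if $p=1$ or $n-2p\le1$.
\end{Proposition}

\begin{proof}
The cases $p=1$ and $n=2p$ are trivial, and $n=2p+1$ is Theorem~\ref{thm-co}. Otherwise $p\geq2$, and $\CE^n$ has an orthogonal summand with metric $2\sum_{i=1}^{p+1}\dd z_i\,\dd w_i$. Put $F_1=z_1+z_3w_2$ and $F_2=z_2-z_3w_1$, so that
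\[
\nabla F_1=\partial_{w_1}+w_2\partial_{w_3}+z_3\partial_{z_2},\qquad
\nabla F_2=\partial_{w_2}-w_1\partial_{w_3}-z_3\partial_{z_1}.
\]
The gradients of $F_1,F_2,z_4,\dots,z_{p+1}$ span a totally null distribution $N$ of rank $p$. The common level sets of these functions are integral manifolds of $N^\perp$. However, $[\nabla F_1,\nabla F_2]=-2\partial_{w_3}$ does not lie in $N$.
\end{proof}

\appendix
\section{Coordinates and horizontal curves}\label{app}

\subsection{An affine chart}\label{app-chart}

This is a matrix form of the chart in \cite[Appendix~A]{TC17}. Greek indices run from $0$ to $m$, and Latin indices from $1$ to $m$. Write $\V=\C^{m+1}\oplus\C^{m+1}\oplus\C$, with quadratic form $2y\cdot y'+(y'')^2$. For $(z,w,u)\in\C^m\times\C^m\times\C$, put $a=(1,z)$ and
\[
X=\big(a,\ (-z\cdot w-\tfrac12u^2,\ w),\ u\big),\qquad\text{so that}\qquad g=2\,\dd z\cdot\dd w+\dd u^2 .
\]
A dense open subset of $\PT$ consists of the subspaces
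\[
Z(\pi,M)=\{(y,My,\pi\cdot y):y\in\C^{m+1}\},\qquad M+M^\top=-\pi\pi^\top .
\]
The orthogonal group is transitive on $\F$, so any given pair $(x,Z)$ may be placed at the origin of these coordinates.

A tangent vector $(\dot\pi,\dot M)$ sends the element of $Z$ labelled by $y$ to $(0,\dot My,\dot\pi\cdot y)$. The inner product of this with the element labelled by $\tilde y$ is $\tilde y^\top(\dot M+\pi\dot\pi^\top)y$. Hence the horizontal vectors, and their action on $Z$, are given by
\begin{equation}\label{eq-D}
\dot M=-\pi\dot\pi^\top,\qquad y\mapsto(\dot\pi\cdot y)\,(0,-\pi,1).
\end{equation}
The incidence relation $X\in Z(\pi,M)$ reads
\begin{equation}\label{eq-inc}
u=\pi\cdot a,\qquad w_i=(Ma)_i ,
\end{equation}
since the remaining component follows from the nullity of $X$ and $Z$. At such a point, a basis of $N$ and a unit vector in $N^\perp$ are
\begin{equation}\label{eq-frame}
\xi_j=\partial_{z_j}+\sum_iM_{ij}\partial_{w_i}+\pi_j\partial_u,\qquad\n=\partial_u-\sum_i\pi_i\partial_{w_i}.
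\end{equation}
Any functions $\pi_j$ and $M_{ij}$ on $\CE^n$ with $M_{ij}+M_{ji}=-\pi_i\pi_j$ define an almost null structure in this way. Differentiation gives
\begin{equation}\label{eq-conn}
g(\nabla_v\xi_j,\xi_i)=(\dd M_{ij}+\pi_i\,\dd\pi_j)(v),\qquad g(\nabla_v\xi_j,\n)=\dd\pi_j(v).
\end{equation}

\subsection{Eliminating the quadratures}\label{app-free}

The equation $\dot M=-\pi\dot\pi^\top$ is linear in each new component of $\pi$, so it can be solved by the classical method of the adjoint equation, compare \cite{Dar}. Normalise the parameter by $\pi_0=t$. Suppose that $p=(\pi_0,\dots,\pi_{j-1})$ is known and that its derivatives $p^{(1)},\dots,p^{(j)}$ are linearly independent. We seek $\pi_j$ and $y=(M_{j0},\dots,M_{j,j-1})$ with $\dot y=-\pi_j\dot p$.

Define $c$ by $c\cdot p^{(l)}=\delta_{lj}$ for $1\le l\le j$. Differentiation shows that, for $l\ge1$, the product $c^{(i)}\cdot p^{(l)}$ is $0$ when $i+l<j$ and is $(-1)^i$ when $i+l=j$. Hence $c,\dots,c^{(j-1)}$ is a basis, and $\dot p$ spans the annihilator of $c,\dots,c^{(j-2)}$. It follows that $\dot y$ is a multiple of $\dot p$ if and only if the function $\Phi_j=c\cdot y$ satisfies
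\[
c^{(i)}\cdot y=\Phi_j^{(i)},\qquad0\le i\le j-1 .
\]
For an arbitrary function $\Phi_j$, these linear equations determine $y$, and then $\pi_j=-\dot M_{j0}$. The other entries of $M$ follow from $M+M^\top=-\pi\pi^\top$.

Thus the families of horizontal curves with $\pi_0=t$ and with $\dot\pi_0,\dots,\dot\pi_{j-1}$ of non-zero Wronskian for each $j\le m$ correspond bijectively to $m$-tuples $\Phi_1(t,b),\dots,\Phi_m(t,b)$, subject only to open conditions. With $b\in\C^{m+1}$ and $\lambda=\dot\pi$, equations \eqref{eq-leaf} express the generic null foliation through $m$ free functions of $m+2$ variables and finitely many of their derivatives.

\end{document}
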